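\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\one}{{\mathbf 1}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{definition}{Definition}

\title{When can the Fourier transforms of Beatty sets cancel?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{ABSTRACT}
\vskip .1in

The Fourier coefficients of a rational Beatty set are essentially reciprocals of sines. Hence an identity between Beatty sets forces a system of inequalities between such reciprocals. Let us call a set $A$ of positive integers prime to $q$, with sum at most $q$, admissible if
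$$
\sum_{b\in A\setminus\{a\}}\frac{1}{|\sin(\pi a\bar b/q)|}\ge \frac1{\sin(\pi/q)}
\qquad\text{for all } a\in A,
$$
where $b\bar b\equiv1 \pmod q$. Graham and O'Bryant conjectured that for $q>(7/4)^{|A|}$ these inequalities single out the powers of $2$ modulo $2^n-1$. Recently Tan and Zhang, in their proof of Fraenkel's conjecture, showed with the help of a computer that an admissible set has an element of size at least $q/3$.

In the first part of this paper we find all admissible sets, for all $q$. They are the pairs $\{a,q-a\}$ and, for $q=2^n-1$, the set $\{1,2,\dots,2^{n-1}\}$, whose last element may be replaced by its negative modulo $q$. This settles the conjecture of Graham and O'Bryant, with no assumption on the size of $q$. The proof can be checked by hand.

In the second part we classify linear relations with unimodular coefficients between Beatty sets whose densities $\theta_i$ are distinct, pairwise non-complementary, and satisfy $\sum\min(\theta_i,1-\theta_i)\le1$. Fraenkel's conjecture is a special case.

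\section{Introduction}

\subsection{Motivations.}

For $0<\theta<1$ and $\beta\in\R$, the Beatty set of density $\theta$ and shift $\beta$ is
$$
B(\theta,\beta)=\{\lfloor (k-\beta)/\theta\rfloor:\ k\in\Z\}.
$$
It is classical that $\Z$ splits into two Beatty sets of densities $\theta$ and $1-\theta$. Fraenkel \cite{F} found a partition into any number $n$ of Beatty sets with distinct densities, namely
\begin{equation}\label{binary}
\frac{1}{2^n-1},\ \frac{2}{2^n-1},\ \dots,\ \frac{2^{n-1}}{2^n-1}.
\end{equation}
Fraenkel's conjecture (see \cite{EG}, p.~19) says that for $n\ge3$ no other distinct densities are possible. Graham \cite{G} reduced it to rational densities. It was proved for $n\le 6$ by Tijdeman \cite{T}, for $n=7$ by Bar\'at and Varj\'u \cite{BV}, and for all $n$ by Tan and Zhang \cite{TZ}.

The last proof rests on a formula of Graham and O'Bryant \cite{GO}. Up to a factor independent of $p$, the Fourier transform of a Beatty set of density $p/q$ (in lowest terms) has absolute value $1/|\sin(\pi j\bar p/q)|$ at the frequency $j/q$. It has a sharp peak at $j=p$. In a partition, each peak has to be cancelled by the other sets, and the triangle inequality turns this into a necessary condition on the densities alone. One may ask how much of the rigidity of Beatty partitions is already contained in this crude condition. We will see that all of it is.

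\subsection{Statement of the problem.}

Let $q\ge2$. For $b$ prime to $q$, we write $\bar b$ for the inverse of $b$ modulo $q$.

\begin{definition}
A nonempty set $A\subset\{1,\dots,q-1\}$ of integers prime to $q$ is {\it admissible} if $\sum_{a\in A}a\le q$ and
\begin{equation}\label{row}
\sum_{b\in A\setminus\{a\}}\frac{1}{|\sin(\pi a\bar b/q)|}\ge \frac1{\sin(\pi/q)}
\end{equation}
for every $a\in A$. We refer to (\ref{row}) as {\it the row of} $a$.
\end{definition}

{\bf Question:} Which sets are admissible?
\vskip .05in

Graham and O'Bryant (\cite{GO}, Conjecture 5.2) conjectured that, under the extra assumption $q>(7/4)^{|A|}$, the answer is given by the numerators in (\ref{binary}). The inequalities (\ref{row}) do not change when an element $b$ is replaced by $q-b$. So this statement has to be read up to signs, and with the pairs $\{a,q-a\}$ left aside.

The best result known to us is due to Tan and Zhang \cite{TZ}: there is no admissible set all of whose elements are less than $q/3$. Their proof uses three finite computer verifications. It does not describe the admissible sets, and they reach Fraenkel's conjecture from it by a separate induction on balanced words.

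\subsection{Results of the paper.}

In Section 2 we formulate the complete answer to the question (Theorem \ref{main}). It confirms the conjecture of Graham and O'Bryant, shows that the assumption $q>(7/4)^{|A|}$ is unnecessary, and contains the theorem of Tan and Zhang just quoted. We then convert each row into an inequality that is additive in the elements of $A$.

In Section 3 we prove Theorem \ref{main}. Three ideas come from \cite{TZ}: to compare the row of the smallest element with the bound on $\sum a$, to divide the elements into ``good'' and ``bad'' ones, and to single out the chain of powers of $2$. We combine that row linearly with one other row, chosen by its $2$-adic valuation. Only a few small sets survive this step, and we examine them directly. No result of \cite{TZ} is used.

In Section 4 we classify identities between Beatty sets in the range $\sum\min(\theta_i,1-\theta_i)\le 1$ (Theorem \ref{relations}). This gives the classification predicted by the Covering Fraenkel Conjecture of \cite{GO} in that range, a proof of Fraenkel's conjecture that needs no computer, and a lower bound for vanishing sums of the form $\sum\om^{\rho}/(1-\om^{\bar p})$. We do not prove the Covering Fraenkel Conjecture outside that range.

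\section{Admissible sets}

\subsection{Formulation of the classification.}

\begin{thm}\label{main}
A set $A$ is admissible if and only if it is one of the following:

(i) $A=\{a,q-a\}$, where $a$ is prime to $q$ and $q\ge3$;

(ii) $q=2^n-1$, $n\ge3$, and $A=\{1,2,4,\dots,2^{n-1}\}$;

(iii) $q=2^n-1$, $n\ge 3$, and $A=\{1,2,4,\dots,2^{n-2},2^{n-1}-1\}$.

In each case all the inequalities (\ref{row}) are equalities.
\end{thm}

The equalities are clear in case (i). In cases (ii) and (iii) they follow from the identity
\begin{equation}\label{tele}
\csc y=\cot(y/2)-\cot y,
\end{equation}
which gives $\sum_{i=1}^{n-1}\csc(2^i\pi/q)=\cot(\pi/q)+\tan(\pi/2q)=\csc(\pi/q)$.

Call an admissible set {\it reduced} if all its elements are less than $q/2$. The rest of the theorem follows from the next proposition, which is proved in Section 3.

\begin{prop}\label{reduced}
Every reduced admissible set is of type (iii).
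\end{prop}

Indeed, let $A$ be admissible. It has at least two elements, so $q\ge3$. If $A$ contains both $a$ and $q-a$, it is of type (i). Otherwise replace the element $b>q/2$, if there is one, by $q-b$. The new set is reduced and admissible, so it is of type (iii) and has sum $q-1$. Undoing the replacement adds $2b-q$ to the sum. Hence $2b-q=1$, and $A$ is of type (ii).

\subsection{Notation.}

Until the end of Section 3, $A$ is a reduced admissible set, and
$$
n=|A|,\qquad r=q-\sum_{a\in A}a\ \ge 0.
$$
Let $\|x\|_m$ be the distance from $x$ to $m\Z$. For distinct $a,b\in A$ put $d(a,b)=\|a\bar b\|_q$. For fixed $a$, these numbers are distinct and satisfy $2\le d(a,b)<q/2$. The row of $a$ reads
$$
\sum_{b\ne a}K(d(a,b))\ge1,\qquad K(d)=\frac{\sin(\pi/q)}{\sin(\pi d/q)}.
$$
Since $K(d)<1$ for these $d$, we have $n\ge3$.

Put $\ph(x)=\pi/\sin(\pi/x)$ for $x\ge2$ and $\ph(x)=\pi$ for $0<x\le2$, and let
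$$
\eta(x)=\ph(x)-x.
$$
The function $\ph$ is nondecreasing. The Taylor coefficients of $y/\sin y$ are nonnegative. Hence $\eta$ is positive and decreasing, $\ph(x)/x$ is decreasing, and $x\eta(x)$ is decreasing for $x\ge2$. In particular,
\begin{equation}\label{eta}
\ph(x)\le \frac\pi2x,\quad \eta(x)<\frac{2.284}{x}\quad(x\ge2),
\qquad\text{and}\qquad \sum_{i\ge1}\eta(2^i)=2,
\end{equation}
the last by (\ref{tele}). We will often use that $cb-\ph(b/j)=(c-1/j)b-\eta(b/j)$ increases with $b$ when $c\ge1/j$.

All numerical bounds below come from values of $\ph$ at rational points, rounded in the safe direction. The most frequent ones are the following upper bounds.
$$
\begin{array}{c|cccccccccc}
x&2&3&4&5&6&7&8&9&10&11\\ \hline
\eta(x)&1.142&.628&.443&.345&.284&.241&.210&.186&.167&.151
\end{array}
$$
$$
\begin{array}{c|cccccccc}
x&9/4&5/2&8/3&10/3&7/2&11/3&9/2&11/2\\ \hline
\ph(x)&3.191&3.304&3.401&3.884&4.019&4.157&4.888&5.811
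\end{array}
$$

\subsection{The additive form of a row.}

For $a,b\in A$ with $b\nmid a$, define
$$
j(a,b)=\|aq^{-1}\|_b\ \ge1,
$$
where the inverse is taken modulo $b$. This number is divisible by $\gcd(a,b)$.

Fix $a\in A$. Let $\Delta$ be the set of elements of $A\setminus\{a\}$ that divide $a$, and put
$$
\sigma=\sum_{b\in\Delta}b,\quad c=1-\frac\sigma a,\quad t=\frac aq,\quad
\eps=\sum_{b\in\Delta}\eta\Big(\frac{qb}a\Big),\quad
m_b=cb-\ph\Big(\frac b{j(a,b)}\Big).
$$
Note that always $m_b\ge-\sigma b/a-\eta(b)$.

\begin{lem}\label{additive}
With sums over all $b\in A$ not dividing $a$, one has
\begin{equation}\label{F1}
\sum_b\Big(cb-\ph\Big(\frac b{j(a,b)-t}\Big)\Big)+c(a+\sigma+r)<\eps,
\end{equation}
\begin{equation}\label{F2}
\sum_b m_b+c(\sigma+r)<(1-t)\eps.
\end{equation}
\end{lem}

\begin{proof}
The row of $a$ says that $\sum_{b\ne a}\ph(q/d(a,b))\ge\ph(q)>q$. For $b\in\Delta$ we have $d(a,b)=a/b$, so these elements contribute $\sigma q/a+\eps$.

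Let $b\nmid a$, and write $j=j(a,b)$. Then $b\,d(a,b)=j'q\pm a$ with an integer $j'\ge0$. Reducing modulo $b$ gives $j'\ge j$, so $q/d(a,b)\le b/(j-t)$. Thus
$$
cq<\eps+\sum_b\ph\big(b/(j(a,b)-t)\big).
$$
Substituting $q=\sum_b b+a+\sigma+r$ gives (\ref{F1}). To get (\ref{F2}), first multiply by $1-t$. Then use $j-t\ge j(1-t)$ and $(1-t)\ph(y/(1-t))\le\ph(y)$.
\end{proof}

\subsection{The row of $1$.}

Suppose $1\in A$. Call $b\in A\setminus\{1\}$ {\it good} if $b$ divides $q-1$ or $q+1$, and {\it bad} otherwise. For $a=1$, inequality (\ref{F2}) becomes
\begin{equation}\label{R1}
\sum_{b\ne1}L_b+r<0,\qquad L_b=b-\ph\big(b/j(1,b)\big).
\end{equation}

If $b$ is good, then $L_b=-\eta(b)$, and $j(a,b)=\|a\|_b$ for all $a$ not divisible by $b$.

If $b$ is bad, then $j(1,b)$ is prime to $b$ and lies in $[2,b/2]$. So $b=5$ or $b\ge7$, and $j(1,b)\ge3$ when $b$ is even. For bad elements this gives
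\begin{equation}\label{bad}
L_5\ge1.696,\quad L_7\ge2.981,\quad L_8\ge4.599,\quad L_b\ge b/2-0.388\quad(b\ge9).
\end{equation}

\section{Proof of Proposition \ref{reduced}}

\subsection{Small sets and small moduli.}

The following table lists some rows that fail. The last line will be needed in Section 3.3.
$$
\begin{array}{c|l|c|l|c}
q&A&a&d(a,b),\ b\ne a&\sum K\ \text{is less than}\\ \hline
9&\{1,2,4\}&1&4,2&0.89\\
17&\{1,2,4,8\}&1&8,4,2&0.97\\
17&\{1,2,3,4,6\}&3&3,7,5,8&0.96\\
17&\{1,2,3,5,6\}&1&8,6,7,3&0.94\\
19&\{1,2,3,5,6\}&1&9,6,4,3&0.98\\
19&\{1,2,4,5,6\}&5&5,7,6,4&0.87\\
19&\{1,3,4,5,6\}&3&3,4,7,9&0.96\\
19&\{1,2,3,4,9\}&3&3,8,4,6&0.99\\
23&\{1,2,3,4,5,8\}&1&11,8,6,9,3&0.97
\end{array}
$$

\begin{lem}\label{small}
Proposition \ref{reduced} holds if $n\le4$ or $q\le22$.
\end{lem}

\begin{proof}
For $q\le10$, there are three units below $q/2$ only when $q=7$ or $9$. The first case is of type (iii), and the second is in the table.

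Let $q\ge11$ and $n\le4$. The number $K(d)$ decreases in both $d$ and $q$, and $K(3)+K(4)+K(5)<0.97$ for $q=11$. So every row contains the term $K(2)$. This means that $A$ is closed under division by $2$ modulo $q$, up to sign. Hence $q$ divides $2^l\pm1$ for some $l\le4$, so $q=15$ or $17$, and $A$ is a single orbit of size $4$. For $q=15$ it is $\{1,2,4,7\}$, of type (iii). For $q=17$ its rows are the same as in the second line of the table.

Now let $n\ge5$ and $q\le22$. Adding up the smallest units, we see that $n=5$, $q\in\{17,19,21\}$, and $1\in A$. By (\ref{R1}),
$$
r+\sum_{b\ \rm bad}L_b<\eta(2)+\eta(3)+\eta(4)+\eta(5)<2.56 .
$$
Thus $r\le2$, the only possible bad element is $5$, and $r=0$ if it occurs. For $q=21$ the only candidate is $\{1,2,4,5,8\}$, in which $8$ is bad. For $q=17$ the numbers $5,7$ are bad, and for $q=19$ the numbers $7,8$ are bad. What remains is the six sets of size $5$ in the table.
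\end{proof}

From now on we assume that $q\ge23$ and $n\ge5$.

\subsection{The smallest element.}

\begin{lem}
The smallest element $s$ of $A$ divides all elements of $A$.
\end{lem}

\begin{proof}
Otherwise $s\ge2$. Let $a$ be the smallest element not divisible by $s$. Neither $s$ nor $a$ has a proper divisor in $A$, so (\ref{F2}) holds for both with $c=1$ and $\sigma=\eps=0$. We add these two inequalities.

Every $b\in A\setminus\{s,a\}$ is a proper multiple of $s$ or exceeds $a$, so $b\ge4$. Suppose $j(s,b)=j(a,b)=1$. Then $b$ is prime to $s$, hence $b>a$. Also $b$ divides $a\pm s$, so $b=a+s$. Every other $b$ contributes at least
$$
h(b)=b-\ph(b/2)-\eta(b)>0 .
$$
Since $n\ge5$, there are at least two such elements. The sum of their contributions is less than
$$
\eta(s)+\eta(a)+2\eta(a+s)\le\eta(2)+\eta(3)+2\eta(5)<2.46 .
$$
But $h$ is increasing, and $h(4)+h(6)>2.5$. Therefore these elements are exactly $4$ and $5$, and $a+s$ is a further element of $A$. As $s<4$, the element $5$ is not a multiple of $s$, so $a<5$. Since $a\ne4$, we get $(s,a)=(2,3)$ and $a+s=5$, a contradiction.
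\end{proof}

The set $A/s$ is again reduced and admissible, and it contains $1$. If it is of type (iii), then the sum of $A$ is $s(q-1)$, so $s=1$. Thus we may and will assume that $1\in A$.

\subsection{The element $3$.}

\begin{lem}\label{three}
$3\notin A$.
\end{lem}

\begin{proof}
Suppose $3\in A$, and apply (\ref{F1}) with $a=3$. Here $c=2/3$, $t\le3/23$ and $\eps<0.219$. Put
$$
n_b=\frac{2b}3-\ph\Big(\frac{b}{j(3,b)-3/23}\Big).
$$
For good $b$ we have $j(3,b)=\|3\|_b$, which gives the lower bounds
$$
\begin{array}{c|cccccccc}
b&2&4&5&6&7&8&9&10\\ \hline
n_b&-1.8755&-2.3115&-0.073&0.851&1.394&1.854&2.270&2.660
\end{array}
$$
and $n_b\ge0.851+0.318(b-6)$ for $b\ge6$. For bad $b$ we only use $j(3,b)\ge1$. This gives $n_5\ge-2.72$, $n_7\ge-3.6$, and $n_b\ge-0.484b-0.21$ for $b\ge8$. Inequalities (\ref{F1}) and (\ref{R1}) imply
\begin{equation}\label{31}
\sum_{b\ge5}n_b+\frac23r<1.74,
\end{equation}
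\begin{equation}\label{32}
\sum_{b\ \rm bad}L_b+r<\sum_{b\ \rm good}\eta(b)\le 2.213+\sum_{b\ge5\ \rm good}\eta(b).
\end{equation}

Add $8$ times (\ref{32}) to (\ref{31}). For good $b\ge8$ we have $n_b>8\eta(b)$. For good $b=5,6,7$, the negative numbers $n_b-8\eta(b)$ add up to more than $-4.8$. Hence
$$
\sum_{b\ \rm bad}(n_b+8L_b)<24.3 .
$$
By (\ref{bad}), the summand exceeds $10.8$ for $b=5$, exceeds $20.2$ for $b=7$, and exceeds $28$ for $b\ge8$. So there is at most one bad element, and it is $5$ or $7$. Let $P$ be the set of good elements $b\ge6$, and let $\Sigma$ be their sum.

{\bf Case 1.} There is no bad element. Then $\sum_Pn_b+2r/3<1.82$, so $P$ is empty, $\{6\}$ or $\{7\}$. Since $q\ge23$, we have $r\ge8-\Sigma$. In each of the three cases the inequality fails.

{\bf Case 2.} The element $7$ is bad. Then $\sum_Pn_b<5.42$, so $|P|\le3$, $\Sigma\le27$ and $\sum_P\eta(b)\le0.68$. Now (\ref{32}) can hold only if $2,4,5\in A$, $r=0$ and $|P|\ge2$. So $q=22+\Sigma$ lies between $36$ and $49$. It is odd, and it is $\pm1$ modulo $5$, so it is $39$, $41$ or $49$. The first and last values are not prime to $21$, and for $q=41$ the element $7$ is good.

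{\bf Case 3.} The element $5$ is bad. Then $\sum_Pn_b+2r/3<4.46$. So either $P=\{6,7,8\}$ and $r=0$, or $|P|\le2$ and $\Sigma\le20$. In both cases $\sum_P\eta(b)\le0.735$, and (\ref{32}) gives $r\le1$. Thus $q\le36$.

Moreover $q$ is odd, since otherwise $2,4\notin A$ and (\ref{32}) fails. As $q$ is prime to $3$ and is $\pm2$ modulo $5$, we get $q=23$. The set $A\setminus\{1,3,5\}$ is then contained in $\{2,4,6,8,11\}$ and has sum $13$ or $14$. So it is $\{2,11\}$, $\{6,8\}$ or $\{2,4,8\}$. The first two violate (\ref{32}), and the third is in the table of Section 3.1.
\end{proof}

\subsection{Elements whose only proper divisor in $A$ is $1$.}

Let $a\in A$ have $\Delta=\{1\}$, so that $c=1-1/a$. Call $b\in A\setminus\{1,a\}$ {\it tight} if it is good and divides $a-1$ or $a+1$, and {\it loose} otherwise. A good loose element has $j(a,b)\ge2$. Put
$$
D=\sum_{b\ \rm tight}b,\qquad E=\sum_{b\ \rm tight}\eta(b).
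$$
Adding $\kappa\ge0$ times (\ref{R1}) to (\ref{F2}) and using (\ref{eta}), we obtain
\begin{equation}\label{star}
\sum_{b\ \rm loose}(m_b+\kappa L_b)+\kappa L_a+(c+\kappa)r<\delta-c+\frac Da+(1+\kappa)E,
\end{equation}
where $\delta=2.284\,t(1-t)\le0.571$.

\begin{lem}\label{two}
$2\in A$.
\end{lem}

\begin{proof}
Otherwise the second smallest element $a$ is at least $4$. The only possible tight element is $a+1$. A good loose element satisfies $b\ge6$ and
$$
m_b\ge\tfrac34b-\ph(b/2)\ge0.872>3\eta(b).
$$
Take $\kappa=3$ in (\ref{star}). The right side is less than $2.46$, and it is negative if there is no tight element. A bad loose element contributes at least $3L_b-b/4-\eta(b)$, which exceeds $3.4$ for $b=5$ and $6.9$ for $b\ge7$.

If $a$ is bad, then $3L_a>5$, which is impossible. So $a$ is good and $3L_a>-1.33$. This excludes bad elements $b\ge7$. It also excludes a bad element $5$, because then $a=4$ and there is no tight element.

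Thus all elements are good. For $\kappa=0$ the right side of (\ref{star}) is less than $1.42$, while two loose elements would contribute at least $0.872+1.231$. Hence $n\le4$, contrary to our assumption.
\end{proof}

In particular, $q$ is odd. Put $w=(q-1)/2$.

\subsection{Odd elements.}

\begin{lem}\label{odd}
$A$ has no odd element $a$ with $1<a<w$.
\end{lem}

\begin{proof}
Let $a$ be the smallest such element. Then $a\ge5$ and $\Delta=\{1\}$, so (\ref{star}) applies. The other odd elements $b>1$ satisfy $b\ge a+2$. Hence all tight elements are even and at most $a+1$.

If $a$ is good, write $q=ia\pm1$. Then $i$ is even, and $i\ge4$ since $a<w$. Modulo a tight element $b$, both $a$ and $q$ are $\pm1$. So $b$ divides one of $i-2$, $i$, $i+2$, and therefore $b\le i+2$.

If all tight elements are at most $2M$, where $M\ge3$, then
\begin{equation}\label{DE}
D\le M(M+1),\qquad E\le1.869+0.21(M-3).
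\end{equation}

{\bf Case 1.} $a\ge9$. An even loose element is at least $6$, and one of $j(a,b)$, $j(1,b)$ is at least $3$. An odd loose element is at least $11$, and one of these numbers is at least $2$. Let $j_0=3$ for even $b$ and $j_0=2$ for odd $b$. Then every loose element satisfies
$$
m_b+L_b\ge\tfrac89b-\ph(b/j_0)-\eta(b)\ge0.31\,b .
$$
For the last inequality, divide by $b$ and check $b=6$ and $b=11$. Similarly, a good loose element has $m_b\ge2.19>7\eta(b)$.

Suppose $a$ is bad. Take $\kappa=7$, so that all loose terms in (\ref{star}) are positive. Using (\ref{DE}) with $M=(a+1)/2$, we get
$$
3.5a-2.72\le7L_a<D/a+8E<1.09a+11.9,
$$
which is false for $a\ge9$.

Suppose $a$ is good. Take $\kappa=1$. Since $\delta-c+\eta(a)<0$, inequality (\ref{star}) gives $0.31(q-a-1-D)<D/a+2E$. Hence
\begin{equation}\label{ia}
(i-1)a-2<(1+3.23/a)D+6.46E .
\end{equation}
We apply (\ref{DE}) with $M=\frac12\min(a+1,i+2)$.

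Let $M=3$. For $a\ge11$, the left side of (\ref{ia}) is at least $31$ and the right side is less than $28$. For $a=9$, the number $6$ is not tight, so the left side is at least $25$ and the right side is less than $19$. If $M=4$, the left side is at least $43$ and the right side is less than $41$. If $M\ge5$, the left side is at least $4M^2-8M+1$, which exceeds the bound $1.36M^2+2.72M+8$ for the right side. So (\ref{ia}) is always false.

{\bf Case 2.} $a=7$. The tight elements are the good elements among $2,4,6,8$. Thus $E\le2.079$ and $\delta-c+D/a+E<4.66$. For good loose elements, $m_9\ge2.82$ and $m_b\ge4.68$ for $b\ge10$. In particular $m_b>10\eta(b)$.

Take $\kappa=10$. The right side of (\ref{star}) is less than $25.5$. If $7$ is bad, then $10L_7>29.8$. If $7$ is good, then $10L_7>-2.5$, while any bad element contributes more than $39$. So all elements are good.

Now $\kappa=0$ shows that $r\le5$ and that the only possible loose element is $9$; if $9\in A$, then $r\le2$. Hence $q\le39$. Since $q=7i\pm1$ with even $i\ge4$, we have $q=27$ or $29$. For these moduli neither $8$ nor $9$ is good. So $A\subset\{1,2,4,6,7\}$ and $r\ge7$, a contradiction.

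{\bf Case 3.} $a=5$. The tight elements are among $2,4,6$, and $t\le5/23$. Thus $E\le1.869$ and $\delta-c+D/a+E<3.86$. For good loose elements, $m_7\ge1.58$, $m_8\ge2.99$, and $m_b\ge4$ for $b\ge9$.

Take $\kappa=14$. The right side of (\ref{star}) is less than $30.1$. The only terms on the left that can be negative are $14L_5>-4.9$ and $m_7+14L_7>-1.8$. A bad element $b\ge7$ would contribute more than $40$. So all elements, except perhaps $5$, are good.

Now $\kappa=0$ shows that $A$ is contained in $\{1,2,4,5,6,7\}$ or in $\{1,2,4,5,6,8\}$. By (\ref{R1}) we have $r\le2$, so $q=23$ or $27$. For these moduli $5$ is bad, and then (\ref{R1}) gives $r=0$. But no such set containing $1,2,5$ has sum $23$ or $27$.
\end{proof}

\subsection{Even elements.}

Let $k\ge2$ be the largest integer such that the chain $C=\{1,2,\dots,2^{k-1}\}$ is contained in $A$.

\begin{lem}\label{even}
Every even element of $A$ lies in $C$.
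\end{lem}

\begin{proof}
Suppose not. Among the even elements outside $C$, consider those of least $2$-adic valuation, and let $a$ be the smallest of them. Let $2^v$ be the largest element of $C$ that divides $a$, and write $a=2^vu$. Then $v\ge1$. Also $u\ge3$, because $a\notin C$ and $2^k\notin A$. By the choice of $a$,
$$
\Delta=\{1,2,\dots,2^v\},\qquad \sigma=2^{v+1}-1,\qquad c>1-2/u\ge1/3,
$$
and $\eps<2$ by (\ref{eta}).

The point of this choice is that every even $b\in A$ not dividing $a$ has the form $b=2^vb'$ with $b'\ge2$. Hence $2^v$ divides $j(a,b)$, whether $b$ is good or bad, and
\begin{equation}\label{val}
m_b\ge\Big(2^v-\frac\sigma u\Big)b'-\ph(b').
\end{equation}

By Lemma \ref{odd}, the only possible odd element greater than $1$ is $w$. Suppose it is present. Then $w\ge11$ and $j(a,w)=\min(a,w-a)$. From $w+a+\sigma\le2w+1$ we get $w-a\ge\sigma-1$, and $w-a$ is odd. So $j(a,w)\ge6$ if $v\ge2$, while $j(a,w)\ge3$ and $c\ge1/2$ if $v=1$. In both cases $m_w\ge0$.

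{\bf Case 1.} $v\ge2$. Then $2^v-\sigma/u\ge5/3>\pi/2$, so all $m_b$ are nonnegative. Since $c\sigma>7/3>\eps$, this contradicts (\ref{F2}).

In the remaining cases $v=1$, and $\eps=\eta(1/t)+\eta(2/t)\le3.17\,t$.

{\bf Case 2.} $v=1$, $u\ge4$. By (\ref{val}) we have $m_b\ge\frac54b'-\ph(b')$. This is positive for $b'\ge3$ and exceeds $-0.65$ for $b'=2$. Since $c\sigma\ge15/8$ and $(1-t)\eps<0.8$, we again contradict (\ref{F2}).

{\bf Case 3.} $a=6$. Now $c=1/2$, $(1-t)\eps<0.612$, and $m_b\ge-\eta(b/2)$ for even $b$. Add $0.3$ times (\ref{R1}) to (\ref{F2}). The elements $2,4,6,8$ together contribute more than $-2.21$. Therefore
$$
\sum_{b\ge10}(m_b+0.3L_b)+0.8\,r<1.33 .
$$
A good element $b\ge10$ has $j(6,b)\ge4$, so its term exceeds $1.6$. A bad element $b\ge10$ is even, so $L_b\ge10-\ph(10/3)\ge6.116$ and its term exceeds $1.48$. Thus $A\subset\{1,2,4,6,8\}$ and $r\le1$, which gives $q\le22$. This is a contradiction.
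\end{proof}

\subsection{End of the proof.}

By Lemmas \ref{odd} and \ref{even}, either $A=C$, or $A=C\cup\{w\}$ with $w$ odd.

In the first case (\ref{R1}) and (\ref{eta}) give $r<2$. Since $q=2^k-1+r$ is odd, $r=0$. But then $2^{k-1}>q/2$, so $A$ is not reduced.

In the second case they give $r<2+\eta(w)<3$. Since $w=2^k-2+r$ is odd, $r=1$. Hence $w=2^k-1$ and $q=2^{k+1}-1$, so $A$ is of type (iii). Proposition \ref{reduced} and Theorem \ref{main} are proved. \qed

\section{Identities with Beatty sets}

\subsection{Fourier coefficients.}

Put $g(y)=\lceil y\rceil-y$. For $B=B(\theta,\beta)$ and $x\in\Z$, let $g_B(x)=g(\theta x+\beta)$. Counting the integers in the interval $[\theta x+\beta,\theta(x+1)+\beta)$, we find
$$
\one_B(x)=\theta+g_B(x+1)-g_B(x).
$$
The functions $g_B$ are bounded. So $\sum z_i\one_{B_i}$ is constant if and only if $\sum z_ig_{B_i}$ is constant. For $\xi\in\R\setminus\Z$ put
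$$
\hat g_B(\xi)=\lim_{N\to\infty}\frac1N\sum_{x=1}^Ng_B(x)e^{-2\pi i\xi x}.
$$
Part (ii) of the next lemma is a form of \cite{GO}, Theorem 1.1. We include the short proof.

\begin{lem}\label{fourier}
(i) If $\theta$ is irrational, then $\hat g_B(\xi)\ne0$ if and only if $\xi\in l\theta+\Z$ for some integer $l\ne0$.

(ii) Let $\theta=p/q$ in lowest terms, $\rho=\lceil q\beta\rceil$ and $\om=e^{2\pi i/q}$. Then $\hat g_B$ vanishes outside $q^{-1}\Z$, and for $q\nmid j$
$$
\hat g_B(j/q)=\frac{\om^{j\bar p\rho}}{q(\om^{j\bar p}-1)}.
$$
\end{lem}

\begin{proof}
(i) The $l$-th Fourier coefficient of $g$ is $1/(2\pi il)$ for $l\ne0$. Approximate $g$ in $L^1$ by trigonometric polynomials, and use the equidistribution of $\theta x$ modulo $1$.

(ii) Up to an additive constant, $g_B(x)$ equals $y/q$, where $y\in[0,q)$ is the residue of $-px-\rho$. It remains to use $\sum_{y=0}^{q-1}y\zeta^y=q/(\zeta-1)$ for $\zeta=\om^{j\bar p}$.
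\end{proof}

In case (ii), the set $B$ depends only on $\rho$. Hence all Beatty sets of density $p/q$ are translates of each other. Their complements are the Beatty sets of density $1-p/q$, because $\lceil y\rceil+\lceil 1/q-y\rceil=1$ for $y\in q^{-1}\Z$.

\subsection{The binary partition.}

Let $n\ge3$ and $q=2^n-1$, and put
$$
F_i=B(2^i/q,1/2),\qquad 0\le i<n.
$$
From $g(y)+g(y+1/2)=g(2y)+1/2$ we get
$$
\sum_{i}g(2^iy+1/2)=g(2^ny)-g(y)+n/2,
$$
which is constant for $y\in q^{-1}\Z$. So $\sum\one_{F_i}$ is constant. The densities add up to $1$, hence the sets $F_i$ partition $\Z$. This is Fraenkel's example.

\begin{lem}\label{phases}
Let $|z_i|=1$ and $t_i\in\Z$. Suppose that $\sum_iz_i\,\hat g_{F_i+t_i}(j/q)=0$ for $j=1$ and $j=2$. Then all $z_i$ are equal, and all $t_i$ are congruent modulo $q$.
\end{lem}

\begin{proof}
Let $j=2^l$ with $l=0$ or $1$. Put $\gamma_i=\hat g_{F_i}(j/q)$ and $u_i=z_i\om^{-jt_i}$. Then $\sum\gamma_i=0$ and $\sum u_i\gamma_i=0$. The equalities in Theorem \ref{main} say that $|\gamma_l|=\sum_{i\ne l}|\gamma_i|$. So in both vanishing sums, every term with $i\ne l$ is a negative multiple of the $l$-th term. Hence $u_i$ does not depend on $i$. Comparing $j=1$ with $j=2$ proves the lemma.
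\end{proof}

\subsection{Classification of identities.}

\begin{thm}\label{relations}
Let $B_1,\dots,B_n$, $n\ge1$, be Beatty sets with densities $\theta_i$. Assume that $\theta_i\ne\theta_l$ and $\theta_i+\theta_l\ne1$ for $i\ne l$, and that
$$
\sum_i\min(\theta_i,1-\theta_i)\le1 .
$$
Let $z_i$ be complex numbers of absolute value $1$. Then $\sum z_i\one_{B_i}$ is constant if and only if $n\ge3$ and, after renumbering the sets from $0$ to $n-1$, there are $t\in\Z$ and $z$ such that for every $i$
$$
(B_i,z_i)=(F_i+t,\ z)\qquad\text{or}\qquad(B_i,z_i)=(\Z\setminus(F_i+t),\ -z).
$$
\end{thm}

\begin{proof}
The ``if'' part is clear. For the converse, note that $\sum z_i\hat g_{B_i}(\xi)=0$ for all $\xi\notin\Z$.

Suppose that some density is irrational. Among the irrational densities there is one, say $\theta_1$, that is not congruent modulo $1$ to $l\theta_i$ for any $i$ and any $|l|\ge2$. Indeed, otherwise such congruences would close up into a cycle, and an irrational density would be rational. By our assumptions $\theta_1\not\equiv\pm\theta_i$ for $i\ne1$. So only $B_1$ contributes at $\xi=\theta_1$, which is impossible by Lemma \ref{fourier}.

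Thus all densities are rational. Let $q$ be the largest of their denominators, and let $I$ be the set of indices with $\theta_i=p_i/q$ in lowest terms. Only these indices contribute at $\xi=j/q$ when $j$ is prime to $q$. Take $j=p_l$ for $l\in I$, and apply the triangle inequality. By Lemma \ref{fourier}, the numbers $\min(p_i,q-p_i)$, $i\in I$, form an admissible set. It is reduced, so it is of type (iii). In particular $q=2^{|I|}-1\ge7$, and
\begin{equation}\label{budget}
\sum_{i\in I}\min(\theta_i,1-\theta_i)=1-1/q\ge6/7 .
\end{equation}

Passing to complements where necessary, and changing the signs of the corresponding $z_i$, we may assume that the sets $B_i$, $i\in I$, are translates of the $F_i$. By Lemma \ref{phases}, their coefficients are equal and their shifts are congruent modulo $q$. Hence $\sum_{i\in I}z_i\one_{B_i}$ is constant.

If there were any other sets, they would again satisfy the hypotheses of the theorem, with constant sum. They would then contain a second subfamily satisfying (\ref{budget}). This is impossible, since $12/7>1$. The theorem is proved.
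\end{proof}

\subsection{Corollaries.}

A family of sets is a {\it perfect covering} if every integer lies in the same number of them. Taking all $z_i=1$, we get the following.

\begin{cor}\label{cover}
A perfect covering by Beatty sets whose densities satisfy the assumptions of Theorem \ref{relations} is a translate of the binary partition, or the family of complements of such a translate.
\end{cor}

In a partition into $n\ge3$ sets with distinct densities, the densities add up to $1$, so the assumptions of Theorem \ref{relations} hold. The complements of the $F_i$ cover $\Z$ exactly $n-1$ times, so they do not form a partition. We thus recover the theorem of Tan and Zhang \cite{TZ}.

\begin{cor}
A partition of $\Z$ into $n\ge3$ Beatty sets with distinct densities is a translate of the binary partition.
\end{cor}

Finally, one can keep a single frequency and forget the sets.

\begin{cor}
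Let $q\ge 2$, let $p_1,\dots,p_n$ be distinct integers in $(0,q)$ prime to $q$, and let $\om=e^{2\pi i/q}$. If
$$
\sum_{i=1}^n\frac{\om^{\rho_i}}{1-\om^{\bar p_i}}=0
$$
for some integers $\rho_i$, then $\sum p_i\ge q$. Equality is possible only for the sets (i) and (ii) of Theorem \ref{main}.
\end{cor}

\begin{proof}
Suppose $\sum p_i\le q$. By Galois conjugation, the identity remains true when $\om$ is replaced by $\om^j$ with $j$ prime to $q$. Taking $j=p_1,\dots,p_n$, we see that $\{p_i\}$ is admissible. It remains to exclude type (iii).

By Lemma \ref{fourier}, the conjugate identities read $\sum\hat g_{B_i}(j/q)=0$ for suitable Beatty sets $B_i$ of densities $p_i/q$. In type (iii) these sets are translates of $F_0,\dots,F_{n-2}$ and the complement of a translate of $F_{n-1}$. So the hypothesis of Lemma \ref{phases} holds with coefficients $1,\dots,1,-1$, a contradiction.
\end{proof}

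\begin{rem}
The bound on the densities in Theorem \ref{relations} cannot be dropped. For any odd $q\ge3$, the orbit of $1$ under multiplication by $2$ modulo $q$ gives a perfect covering (see \cite{GO}), by the computation of Section 4.2. For $q=23$ its densities are distinct and no two of them add up to $1$. Our method says nothing about such coverings, because Lemma \ref{additive} is useful only when $r\ge0$.
\end{rem}

\begin{thebibliography}{EG}

\bibitem[BV]{BV} J.~Bar\'at, P.~Varj\'u, {\it Partitioning the positive integers to seven Beatty sequences}, Indag. Math. 14 (2003), 149--161.

\bibitem[EG]{EG} P.~Erd\H{o}s, R.~L.~Graham, {\it Old and new problems and results in combinatorial number theory}, Monographies de L'Enseignement Math\'ematique 28, Geneva, 1980.

\bibitem[F]{F} A.~S.~Fraenkel, {\it Complementing and exactly covering sequences}, J. Combin. Theory Ser. A 14 (1973), 8--20.

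\bibitem[G]{G} R.~L.~Graham, {\it Covering the positive integers by disjoint sets of the form $\{[n\alpha+\beta]:n=1,2,\dots\}$}, J. Combin. Theory Ser. A 15 (1973), 354--358.

\bibitem[GO]{GO} R.~L.~Graham, K.~O'Bryant, {\it A discrete Fourier kernel and Fraenkel's tiling conjecture}, Acta Arith. 118 (2005), 283--304.

\bibitem[T]{T} R.~Tijdeman, {\it Fraenkel's conjecture for six sequences}, Discrete Math. 222 (2000), 223--234.

\bibitem[TZ]{TZ} H.~Tan, Y.~Zhang, {\it A proof of Fraenkel's conjecture}, preprint, arXiv:2609.01570 (2026).

\end{thebibliography}

\end{document}
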